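\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}

\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[Domination of Ursell functions]{Domination of Ursell functions in Ising models with arbitrary signs and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
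\begin{abstract}
We compare an Ising model with pair interactions of arbitrary signs, in an arbitrary real external field, with a zero-field ferromagnet whose interactions are at least as large in absolute value. We prove that the generating series of the Ursell functions of the first model is dominated by that of the ferromagnet, wherever the latter converges. This frees the summed form of the monotonicity theorem of Camia, Jiang and Newman from both of its hypotheses. As an application, the partition function of the first model has no zero in the horizontal strip whose half-width is the modulus of the first Lee-Yang zero of the ferromagnet. This width is optimal, and the result strengthens the monotonicity of the first zero conjectured by Nishimori and Griffiths.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Domination of Ursell functions}
Let $G=(V,E)$ be a finite graph. The Ising partition function with \textit{couplings} $\K\in\R^E$ and \textit{external field} $\bh\in\C^V$ is
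\begin{equation}
Z_{\K}(\bh):=\sum_{\sigma\in\{-1,+1\}^V}\exp\left[\sum_{uv\in E}K_{uv}\sigma_u\sigma_v+\bh\cdot\sigma\right],\qquad \bh\cdot\sigma:=\sum_{u\in V}h_u\sigma_u.
\end{equation}
When $Z_\K(\bh)\neq0$, we write $\langle\cdot\rangle_{\K,\bh}$ for the corresponding normalized average. In a real field $\bg$, the \textit{Ursell functions} of random variables $X_1,\dots,X_n$ are
\begin{equation}
u_n^{\K,\bg}(X_1,\dots,X_n):=\left.\frac{\partial^n}{\partial z_1\dots\partial z_n}\ln\left\langle\exp\left[\sum_{j=1}^nz_jX_j\right]\right\rangle_{\K,\bg}\right|_{z_1=\dots=z_n=0}.
\end{equation}
We write $u_n(X)$ for the cumulant $u_n(X,\dots,X)$, and drop $\bg$ when $\bg=\bz$. The symbol $\J$ always stands for ferromagnetic couplings, $\J\geq\bz$. Inequalities, absolute values and imaginary parts of vectors are taken coordinatewise.

Shlosman \cite{Shl86} determined the signs of the Ursell functions of a zero-field ferromagnet, and Camia, Jiang and Newman \cite{CJN23} showed that they are monotone in the couplings: for all $k\geq1$ and all $j_1,\dots,j_{2k}\in V$, not necessarily distinct,
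\begin{equation}\label{eq:CJN}
0\leq(-1)^{k-1}u_{2k}^{\K}(\sigma_{j_1},\dots,\sigma_{j_{2k}})\leq(-1)^{k-1}u_{2k}^{\J}(\sigma_{j_1},\dots,\sigma_{j_{2k}})\quad\text{if }\bz\leq\K\leq\J.
\end{equation}
An error in the original proof of the monotonicity was found in \cite{BCS26}; a complete proof of \eqref{eq:CJN} is in \cite{CJN26}. We will use \eqref{eq:CJN} as an input.

Our aim is to allow couplings $\K$ of both signs and a nonzero field. In a field, individual Ursell functions cannot be compared. For a single edge with $\tau=\tanh J_{12}$, one has $u_4(\sigma_1,\sigma_1,\sigma_2,\sigma_2)=-2\tau^2$ in zero field, whereas in a field it equals $\tau\tanh''(g_1)\tanh''(g_2)+O(\tau^2)$. We will prove that the comparison does hold, with no loss, for the generating series. Its natural domain is
\begin{equation}
\Omega(\J):=\{\bt\in[0,\infty)^V:Z_\J(ir\bt)\neq0\text{ for all }r\in[0,1]\}.
\end{equation}

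\begin{theorem}\label{thm:dom}
Let $G=(V,E)$ be a finite graph, let $|\K|\leq\J$, and let $\bg\in\R^V$. Suppose that $\bt\in\Omega(\J)$ and that $\bs\in\R^V$ satisfies $|\bs|\leq\bt$. Put $X:=\bt\cdot\sigma$ and $Y:=\bs\cdot\sigma$. Then the series below converge absolutely, and for each $w\in V$,
\begin{equation}\label{eq:dom1}
\left|\sum_{k=1}^\infty\frac{(-1)^{k-1}u_{2k}^{\K,\bg}(\sigma_w,Y,\dots,Y)}{(2k-1)!}\right|\leq\sum_{k=1}^\infty\frac{|u_{2k}^{\J}(\sigma_w,X,\dots,X)|}{(2k-1)!}.
\end{equation}
Moreover,
\begin{equation}\label{eq:dom2}
\sum_{k=1}^\infty\frac{(-1)^{k-1}u_{2k}^{\K,\bg}(Y)}{(2k)!}\leq\sum_{k=1}^\infty\frac{|u_{2k}^{\J}(X)|}{(2k)!},
\end{equation}
that is,
\begin{equation}\label{eq:dom3}
\left|\langle e^{iY}\rangle_{\K,\bg}\right|\geq\langle e^{iX}\rangle_{\J,\bz}>0.
\end{equation}
\end{theorem}

\begin{remark}
For $\bz\leq\K\leq\J$ and $\bg=\bz$, these inequalities are obtained by summing \eqref{eq:CJN}. They are equalities when $(\K,\bg,\bs)=(\J,\bz,\bt)$, and the right side of \eqref{eq:dom2} is infinite for nonnegative $\bt\notin\Omega(\J)$. The lowest order of \eqref{eq:dom1} reads $|u_2^{\K,\bg}(\sigma_w,\sigma_u)|\leq u_2^\J(\sigma_w,\sigma_u)$. For $\K=\J$ this is an inequality of Ding, Song and Sun \cite{DSS23}; see \cite{Aiz25} for another approach and \cite{ABBD26,Ho26} for continuous ferromagnets.
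\end{remark}

Theorem \ref{thm:dom} also bounds each cumulant, of even or odd order, uniformly in the signs and the field.

\begin{corollary}\label{cor:cum}
In the setting of Theorem \ref{thm:dom}, for every $n\geq2$,
\begin{equation}
\frac{|u_n^{\K,\bg}(Y)|}{n!}\leq2\sum_{k=1}^\infty\frac{|u_{2k}^{\J}(X)|}{(2k)!}.
\end{equation}
\end{corollary}

In zero field the example above does not apply, and one may ask for a comparison of individual terms. We have only partial results in this direction.

\begin{proposition}\label{prop:term}
Let $|\K|\leq\J$ and $j_1,\dots,j_{2k}\in V$. Then
\begin{equation}\label{eq:term}
|u_{2k}^{\K}(\sigma_{j_1},\dots,\sigma_{j_{2k}})|\leq(-1)^{k-1}u_{2k}^{\J}(\sigma_{j_1},\dots,\sigma_{j_{2k}})
\end{equation}
in each of the following cases:
\begin{enumerate}[(a)]
\item $k\leq2$;
\item at most one coupling $K_e$ is negative, and if so, $\coth|K_e|\geq\coth J_e+2$;
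\item $G$ is connected and $\J\equiv+\infty$, so that all spins on the right side are equal.
\end{enumerate}
\end{proposition}

Case (b) extends \eqref{eq:CJN}. We do not know whether \eqref{eq:term} holds for all $k\geq3$ and all $|\K|\leq\J$.

\subsection{A zero-free strip}
Fix weights $\bl\in[0,\infty)^V\setminus\{\bz\}$. By the Lee-Yang theorem \cite{LY52}, the zeros of $z\mapsto Z_\J(z\bl)$ lie on the imaginary axis. Let $\alpha_1(\J)$ be their smallest modulus. Nishimori and Griffiths \cite{NG83} conjectured that $\alpha_1$ is decreasing in the couplings, and Theorem 2 of \cite{CJN23} deduces this from \eqref{eq:CJN}. Our second result shows that $\alpha_1(\J)$ controls the zeros for all signs of the couplings and all real parts of the field.

\begin{theorem}\label{thm:strip}
Let $G=(V,E)$ be a finite graph and $0\leq r<\alpha_1(\J)$. Then
\begin{equation}
Z_\K(\bh)\neq0\quad\text{whenever }|\K|\leq\J\text{ and }|\Im\bh|\leq r\bl.
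\end{equation}
In particular, if $|\K|\leq\J$, $\bg,\boldsymbol{\mu}\in\R^V$ and $|\boldsymbol{\mu}|\leq\bl$, then every zero $z$ of $\langle\exp[z\boldsymbol{\mu}\cdot\sigma]\rangle_{\K,\bg}$ satisfies
\begin{equation}
|\Im z|\geq\alpha_1(\J).
\end{equation}
\end{theorem}

The bound is attained when $(\K,\bg,\boldsymbol{\mu})=(\J,\bz,\bl)$. Theorem 2 of \cite{CJN23} is the case $\K\geq\bz$, $\bg=\bz$, $\boldsymbol{\mu}=\bl$.

Now consider nearest-neighbor models on $\Z^d$, with $\bl\equiv1$. Jiang and Newman \cite[Theorem~1]{JN24} proved that for $\J\equiv\beta$ the first zero in a finite volume decreases, as the volume grows, to a limit $\alpha_1(\Z^d,\beta)$. This limit is the radius of the largest disk around the origin in which the free energy is analytic, and it is positive exactly when $\beta$ is below the critical value $\beta_c(d)$.

\begin{corollary}\label{cor:Zd}
Let $\beta<\beta_c(d)$. Take any nearest-neighbor couplings $K_e\in[-\beta,\beta]$ and any real field $\bg$ on $\Z^d$. For every finite $\Lambda\subset\Z^d$ and every boundary condition, the partition function $Z_\Lambda(h)$ in the field $(g_u+h)_{u\in\Lambda}$ has no zero in the strip $|\Im h|<\alpha_1(\Z^d,\beta)$. If $|\Lambda_n|^{-1}\ln Z_{\Lambda_n}(h)$ has a finite limit for all real $h$, then the limit is analytic in this strip.
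\end{corollary}

\begin{remark}
Thus spin glasses and random field models with couplings bounded by $\beta<\beta_c(d)$ have no Griffiths singularity \cite{Gri69} in the field. The pure ferromagnet shows that neither the range of $\beta$ nor the strip can be enlarged. The earlier zero-free regions of this kind that we know for couplings of both signs require a high-temperature condition in terms of the vertex degrees; see \cite{BB21}. For the ferromagnet in a uniform field, Corollary \ref{cor:Zd} is contained in \cite{JN24}.
\end{remark}

Both statements follow in a few lines from Theorem \ref{thm:dom}.

\begin{proof}[Proof of Theorem \ref{thm:strip} and Corollary \ref{cor:Zd}]
We have $r\bl\in\Omega(\J)$. Writing $\bh=\bg+i\bs$, we get $Z_\K(\bh)=Z_\K(\bg)\langle e^{i\bs\cdot\sigma}\rangle_{\K,\bg}$, which is nonzero by \eqref{eq:dom3}. This proves the theorem. A boundary condition only changes the real field, so the first claim of the corollary follows. The functions $(Z_{\Lambda_n}(h)/Z_{\Lambda_n}(0))^{1/|\Lambda_n|}$ are then analytic and zero-free in the strip, equal to $1$ at $h=0$, and bounded by $e^{|\Re h|}$. The theorems of Vitali and Hurwitz give the second claim.
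\end{proof}

In Section \ref{sec:pin}, we express the absence of zeros as a bound on the angle between two partition functions in which one spin is pinned. Such angles are a standard tool; see \cite{Bar16,BB21}. Section \ref{sec:max} contains the main step. There a maximum principle shows that a counterexample would survive one of three operations: deleting an edge, contracting it, or moving the imaginary field off one of its endpoints. The interpolation between deletion and contraction next to a pinned spin is inspired by \cite{DSS23}. Maximum principles of a different form are used for real fields in \cite{ABBD26,Ho26}. We prove Theorem \ref{thm:dom} and Corollary \ref{cor:cum} in Section \ref{sec:main}, and Proposition \ref{prop:term} in Section \ref{sec:term}.

\section{Pinned partition functions}\label{sec:pin}
Define
\begin{equation}
\phi_\J(\bt):=Z_\J(i\bt)/Z_\J(\bz),\qquad F_\J:=-\ln\phi_\J,\qquad \partial_w:=\partial/\partial t_w.
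\end{equation}
For real $\bt$, the number $\phi_\J(\bt)$ is real by spin-flip symmetry. The Taylor series of $F_\J$ at the origin is $\sum_{k\geq1}(-1)^{k-1}u_{2k}^\J(\bt\cdot\sigma)/(2k)!$. By \eqref{eq:CJN}, its coefficients are nonnegative and nondecreasing in $\J$.

In the next lemma we allow the coupling of one edge $e=wv$ to equal $+\infty$. This means the limiting measure, which is the Ising model on the contracted graph $G/e$. Here the couplings of parallel edges are added, and the merged vertex carries the field $t_w+t_v$. The function $\phi_\J(\bt)$ remains jointly continuous, and \eqref{eq:CJN} remains true.

\begin{lemma}\label{lem:region}
\begin{enumerate}[(i)]
\item The set of pairs $(\J,\bt)$ with $\bt\in\Omega(\J)$ is relatively open among nonnegative pairs.
\item If $\bt\in\Omega(\J)$, $\bz\leq\bt'\leq\bt$ and $\bz\leq\J'\leq\J$, then $\bt'\in\Omega(\J')$, and
\[
0\leq F_{\J'}(\bt')\leq F_\J(\bt),\qquad0\leq\partial_wF_{\J'}(\bt')\leq\partial_wF_\J(\bt).
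\]
All of these quantities are given by their Taylor series.
\item If $\bt_n\in\Omega(\J_n)$, $(\J_n,\bt_n)\to(\J,\bt)$ and $\phi_\J(\bt)>0$, then $\bt\in\Omega(\J)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from continuity and the compactness of $[0,1]$.

For (ii), use (i) to choose $\tilde\bt\in\Omega(\J)$ with $\tilde t_u>t_u$ for all $u$. The even entire function $r\mapsto\phi_\J(r\tilde\bt)$ has only real zeros by the Lee-Yang theorem, and hence none in the closed unit disk. So the Taylor series of $F_\J$ converges at $\tilde\bt$. By comparison of coefficients, the series of $F_{\J'}$ converges absolutely on the polydisk with radii $\tilde\bt$. There $\phi_{\J'}$ is the exponential of minus this series, and all the claims follow.

For (iii), part (ii) gives $\phi_\J(r\bt)=\lim\phi_{\J_n}(r\bt_n)\geq\lim\phi_{\J_n}(\bt_n)>0$ for $r\in[0,1]$.
\end{proof}

Let $T(\bt):=\{\bh\in\C^V:|\Im\bh|\leq\bt\}$. For finite couplings $\J$ and $\bt\in\Omega(\J)$, we call the pair $(\J,\bt)$ \textit{good} if $Z_\K$ has no zero in $T(\bt)$ for any $|\K|\leq\J$. Theorem \ref{thm:dom} will be derived from the following statement.

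\begin{proposition}\label{prop:good}
On every finite graph, every pair $(\J,\bt)$ with $\bt\in\Omega(\J)$ is good.
\end{proposition}

If a continuous function $f$ has no zero in the convex set $T(\bt)$ and is positive on $\R^V$, then $\arg f$ denotes the continuous branch of its argument that vanishes on $\R^V$.

Fix $w\in V$ and sum separately over $\sigma_w=\pm1$:
\begin{equation}\label{eq:pin}
Z_\K(\bh)=e^{h_w}Z^+_\K(\bh)+e^{-h_w}Z^-_\K(\bh).
\end{equation}
Here $Z_\K^\pm(\bh)$ is the partition function on $G-w$ in the field $(h_u\pm K_{wu})_{u\neq w}$. Non-edges have coupling $0$, and the empty graph has partition function $1$.

Suppose that Proposition \ref{prop:good} holds for $G-w$, and let $\bt\in\Omega(\J)$. Setting the couplings at $w$ to zero in Lemma \ref{lem:region}(ii), we see that the restriction of $\bt$ lies in the corresponding region for $G-w$. So $Z_\K^\pm$ have no zero in $T(\bt)$ when $|\K|\leq\J$, and we may define
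\begin{equation}
\Delta_\K(\bh):=\arg Z_\K^+(\bh)-\arg Z_\K^-(\bh),\qquad\theta(\J,\bt):=\arg Z_\J^+(i\bt).
\end{equation}
Let $\be_w$ be the unit vector at $w$.

\begin{lemma}\label{lem:angle}
Suppose that Proposition \ref{prop:good} holds for $G-w$. Let $\bt\in\Omega(\J)$ with $t_w=0$, and write $\theta=\theta(\J,\bt)$.
\begin{enumerate}[(i)]
\item We have $\theta\in[0,\pi/2)$. For $x\geq0$, the point $\bt+x\be_w$ lies in $\Omega(\J)$ if and only if $x+\theta<\pi/2$, and then $\partial_wF_\J(\bt+x\be_w)=\tan(x+\theta)$. In particular, $\theta$ is nondecreasing in $\J$ and $\bt$.
\item For such $x$, the pair $(\J,\bt+x\be_w)$ is good if and only if $|\Delta_\K|<\pi-2x$ on $T(\bt)$ for all $|\K|\leq\J$. Hence these pairs are good for all $x\in[0,\pi/2-\theta)$ if and only if
\begin{equation}\label{eq:angle}
|\Delta_\K(\bh)|\leq2\theta(\J,\bt)\quad\text{for all }|\K|\leq\J\text{ and }\bh\in T(\bt).
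\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By spin-flip symmetry, $Z^-_\J(i\bt)$ is the complex conjugate of $Z^+_\J(i\bt)$. Therefore
\begin{equation}\label{eq:cos}
Z_\J(i\bt+ix\be_w)=2|Z^+_\J(i\bt)|\cos(x+\theta).
\end{equation}
Take $x=0$ and replace $\bt$ by $r\bt$ with $r\in[0,1]$. The left side stays positive, so $|\theta|<\pi/2$ by continuity. The rest of (i) follows from \eqref{eq:cos} and Lemma \ref{lem:region}.

By \eqref{eq:pin}, $Z_\K(\bh)=0$ means $e^{2h_w}Z^+_\K(\bh)/Z^-_\K(\bh)=-1$. The modulus of the left side can be adjusted freely through $\Re h_w$. So $Z_\K$ has a zero in $T(\bt+x\be_w)$ if and only if $2\Im h_w+\Delta_\K(\bh)$ takes a value in $\pi+2\pi\Z$ there. This function is continuous on a connected set and vanishes at real points. Thus it avoids $\pi+2\pi\Z$ if and only if its absolute value is always less than $\pi$. This proves (ii).
\end{proof}

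\section{A maximum principle}\label{sec:max}
In this section we prove Proposition \ref{prop:good}. The following step enlarges, by one vertex, the set on which the imaginary field may be nonzero.

\begin{proposition}\label{prop:step}
Suppose that Proposition \ref{prop:good} holds for all graphs with a smaller value of $|V|+|E|$ than $G$. Let $e=wv\in E$ and $v\in S\subseteq V\setminus\{w\}$. If every pair $(\J,\bt)$ on $G$ with $\bt\in\Omega(\J)$ supported in $S$ is good, then the same is true with $S\cup\{w\}$ in place of $S$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Reduction to two spins}
By Lemma \ref{lem:angle}, we must prove \eqref{eq:angle} for $\bt\in\Omega(\J)$ supported in $S$. We make three simplifications.
\begin{itemize}
\item Replacing $\bh$ by its conjugate changes the sign of $\Delta_\K$. So it is enough to prove $\Delta_\K(\bh)\leq2\theta(\J,\bt)$.
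\item The substitution $\sigma_v\to-\sigma_v$ changes the signs of $h_v$ and of all the couplings at $v$. So we may assume $K_e\geq0$.
\item The angle $\theta$ is nondecreasing in $J_e$. So we may lower $J_e$ and assume $J_e=K_e$.
\end{itemize}

We now freeze the couplings of all edges other than $e$, as well as $h_u$ and $t_u$ for $u\notin\{v,w\}$. We keep $t_w=0$, and regard
\[
\kappa:=J_e=K_e,\qquad y:=t_v,\qquad\zeta:=h_v
\]
as variables. Let $U$ be the set of $(\kappa,y)\in[0,\infty]\times[0,\infty)$ for which $\bt\in\Omega(\J)$. By Lemma~\ref{lem:region}, $U$ is relatively open and is closed under decreasing either coordinate. Its section at $\kappa=0$ is an interval $[0,y^*)$. We have $y^*\leq\pi/2$, because $\Omega(\J)\subseteq\Omega(\bz)=[0,\pi/2)^V$.

We can write
\begin{equation}
Z_\K^\pm(\bh)=A_\pm(\zeta\pm\kappa),\qquad Z_\J^+(i\bt)=B(\kappa+iy),
\end{equation}
where
\begin{equation}
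A_\pm(\zeta)=p_\pm e^\zeta+q_\pm e^{-\zeta},\qquad B(\zeta)=pe^\zeta+qe^{-\zeta}.
\end{equation}
These three functions are partition functions on $G-w$, and their six coefficients are partition functions on $G-\{v,w\}$. By Proposition \ref{prop:good} for these two graphs, the functions have no zero in the strip $|\Im\zeta|<y^*$, and the coefficients are nonzero.

For $f=B$ and real $a,s$ with $|s|<y^*$, a direct computation gives
\begin{gather}
\partial_a\arg f(a+is)=\Im\frac{f'}{f}=\frac{2\Im(p\bar qe^{2is})}{|f|^2},\label{eq:da}\\
\partial_s\arg f(a+is)=\Re\frac{f'}{f}=\frac{|p|^2e^{2a}-|q|^2e^{-2a}}{|f|^2},\label{eq:ds}\\
(f'/f)'=1-(f'/f)^2.\label{eq:ric}
\end{gather}
Moreover, $\arg f(a+is)$ extends continuously to $a\in[-\infty,\infty]$, with the values $\arg p+s$ at $a=+\infty$ and $\arg q-s$ at $a=-\infty$. The branches here agree with our convention, because the convergence remains uniform when all imaginary parts are scaled down to zero. The same statements hold for $A_\pm$ with their own coefficients. By \eqref{eq:da}, each of the three arguments is a monotone function of $a$ for fixed $s$.

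Put
\begin{equation}
D(a,b,s):=\arg A_+(a+is)-\arg A_-(b+is),\qquad\theta(\kappa,y):=\arg B(\kappa+iy).
\end{equation}
Taking $a=\Re\zeta+\kappa$, $b=\Re\zeta-\kappa$ and $s=\Im\zeta$, we see that it suffices to prove
\begin{equation}\label{eq:goal}
D(a,b,s)\leq2\theta\left(\tfrac{a-b}{2},y\right)\quad\text{for real }a\geq b\text{ with }\left(\tfrac{a-b}{2},y\right)\in U\text{ and }|s|\leq y.
\end{equation}

\subsection{Boundary estimates}
The hypotheses of Proposition \ref{prop:step} give three bounds on $D$.

\begin{lemma}\label{lem:D}
Let $|s|\leq y$. Then
\begin{enumerate}[(i)]
\item $D(a,b,s)<\pi$ if $a\geq b$ are real and $(\frac{a-b}{2},y)\in U$;
\item $D(a,a,s)\leq2\theta(0,y)$ if $a\in[-\infty,\infty]$ and $(0,y)\in U$;
\item $D(+\infty,-\infty,s)\leq2\theta(\infty,y)$ if $(\infty,y)\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $v\in S$, the vector $\bt$ is supported in $S$ for every value of $y$. So $(\J,\bt)$ is good, and (i) is Lemma \ref{lem:angle}(ii) with $x=0$.

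Part (ii) is \eqref{eq:angle} for the graph $G-e$, extended to $a=\pm\infty$ by continuity.

For (iii), note that $p_+$, $q_-$ and $p$ are the functions $Z_\K^+$, $Z_\K^-$ and $Z_\J^+$ for the graph $G/e$, pinned at the merged vertex. The couplings on $G/e$ satisfy $|K_{wu}+K_{vu}|\leq J_{wu}+J_{vu}$, and $(\infty,0)\in U$. Thus \eqref{eq:angle} for $G/e$ gives $\arg p_+-\arg q_-\leq2\arg p$. Hence
\[
D(+\infty,-\infty,s)=\arg p_+-\arg q_-+2s\leq2\arg p+2y=2\theta(\infty,y).\qedhere
\]
\end{proof}

We also need two facts about the ferromagnet.

\begin{lemma}\label{lem:theta}
\begin{enumerate}[(i)]
\item If $(\kappa,y)\in U$, $\kappa<\infty$ and $y>0$, then $\partial_\kappa\theta(\kappa,y)>0$.
\item Suppose that $(\kappa_n,y_n)\in U$, $\kappa_n<\infty$, and $(\kappa_n,y_n)\to(\kappa,y)$ with $\kappa\in(0,\infty]$. If $\sup_n\theta(\kappa_n,y_n)<\pi/2$, then $(\kappa,y)\in U$.
\end{enumerate}
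\end{lemma}
\begin{proof}
By Lemma \ref{lem:angle}(i), $\theta$ is nonnegative and nondecreasing in both variables on $U$. So \eqref{eq:da} gives $\Im(p\bar qe^{2iy})\geq0$ for $y\in[0,y^*)$. This function of $y$ is a nonzero sinusoid, which changes sign at each of its zeros. It is therefore positive on $(0,y^*)$, and (i) follows.

Similarly, \eqref{eq:ds} at $a=0$ gives $|p|\geq|q|$. Hence $|B(\kappa_n+iy_n)|\geq|p|e^{\kappa_n}(1-e^{-2\kappa_n})$. Also $Z_\J(\bz)\leq Ce^{\kappa_n}$, with $C$ independent of $n$. By \eqref{eq:cos}, $\phi_\J(\bt)$ is bounded away from zero along the sequence for large $n$. Now (ii) follows from Lemma~\ref{lem:region}(iii).
\end{proof}

\subsection{Exclusion of a maximum}
\begin{proof}[Proof of Proposition \ref{prop:step}]
Suppose that \eqref{eq:goal} fails at some point. Since $U$ is open and $\theta$ is continuous, it still fails after a small increase of $y$. So there are $\delta,\eta>0$ such that $D-2\theta>2\eta$ at some point of
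\[
\mathcal D:=\left\{(a,b,s,y)\in\R^4:a\geq b,\ \left(\tfrac{a-b}{2},y\right)\in U,\ |s|\leq y-\delta\right\}.
\]
Let $\varepsilon:=\eta/2$, and define on $\mathcal D$
\begin{equation}
\Phi(a,b,s,y):=D(a,b,s)-2\theta\left(\tfrac{a-b}{2},y\right)+\varepsilon y.
\end{equation}
By Lemma \ref{lem:D}(i), $\Phi$ is bounded above. Take a maximizing sequence $(a_n,b_n,s_n,y_n)$ along which $\Phi>2\eta$, and put $\kappa_n:=(a_n-b_n)/2$. Since $y_n<\pi/2<2$,
\begin{equation}\label{eq:viol}
D(a_n,b_n,s_n)>2\theta(\kappa_n,y_n)+\eta.
\end{equation}
Passing to a subsequence, we may assume that
\[
a_n\to a,\quad b_n\to b,\quad\kappa_n\to\kappa,\quad s_n\to s,\quad y_n\to y,
\]
where $a,b\in[-\infty,\infty]$ and $\kappa\in[0,\infty]$. Note that $y\geq\delta$ and $|s|\leq y^*-\delta$. In particular, $D$ is continuous at $(a,b,s)$.

\smallskip
\noindent\textit{Step 1: $\kappa>0$.} If $\kappa=0$, then $a=b$, and so $D(a_n,b_n,s_n)-D(a_n,a_n,s_n)\to0$. By Lemma~\ref{lem:D}(ii),
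\[
D(a_n,a_n,s_n)\leq2\theta(0,y_n)\leq2\theta(\kappa_n,y_n).
\]
This contradicts \eqref{eq:viol}.

\smallskip
\noindent\textit{Step 2: the supremum is attained.} By \eqref{eq:viol} and Lemma \ref{lem:D}(i), $2\theta(\kappa_n,y_n)<\pi-\eta$. So $(\kappa,y)\in U$ by Lemma \ref{lem:theta}(ii), and
\begin{equation}\label{eq:viol2}
D(a,b,s)\geq2\theta(\kappa,y)+\eta.
\end{equation}
If $a=b=\pm\infty$, this contradicts Lemma \ref{lem:D}(ii), since $\theta(0,y)\leq\theta(\kappa,y)$. Suppose next that $a=+\infty>b$. Then $\kappa=\infty$. As $D$ is monotone in $b$, parts (ii) and (iii) of Lemma \ref{lem:D} give
\[
D(+\infty,b,s)\leq\max\{D(+\infty,+\infty,s),D(+\infty,-\infty,s)\}\leq2\theta(\infty,y),
\]
which again contradicts \eqref{eq:viol2}. The case $a>b=-\infty$ is excluded in the same way, by monotonicity in $a$. Thus $a$ and $b$ are finite, $a-b=2\kappa>0$, and $\Phi$ attains its maximum over $\mathcal D$ at $(a,b,s,y)$.

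\smallskip
\noindent\textit{Step 3: the conditions at the maximum are incompatible.} Put
\[
m_+:=\frac{A_+'}{A_+}(a+is),\qquad m_-:=\frac{A_-'}{A_-}(b+is),\qquad m:=\frac{B'}{B}(\kappa+iy).
\]
The variables $a$ and $b$ can be varied freely near the maximum, so $\partial_a\Phi=\partial_b\Phi=0$. By \eqref{eq:da} and Lemma \ref{lem:theta}(i), this says that
\begin{equation}\label{eq:first}
\Im m_+=\Im m_-=\Im m=:\rho>0.
\end{equation}
The point $(a,b,s+\xi,y+\xi)$ belongs to $\mathcal D$ for small $\xi\geq0$. So \eqref{eq:ds} gives
\begin{equation}\label{eq:second}
\Re(m_+-m_--2m)+\varepsilon\leq0.
\end{equation}
Finally, by \eqref{eq:ric}, \eqref{eq:first} and \eqref{eq:second},
\begin{align*}
\left.\frac{d^2}{d\xi^2}\Phi(a+\xi,b-\xi,s,y)\right|_{\xi=0}&=\Im(1-m_+^2)-\Im(1-m_-^2)-2\Im(1-m^2)\\
&=-2\rho\Re(m_+-m_--2m)\geq2\rho\varepsilon>0.
\end{align*}
This is impossible at a maximum. Hence \eqref{eq:goal} holds, and the proposition is proved.
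\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
We use induction on $|V|+|E|$, starting from the empty graph. If $G$ is disconnected, all partition functions factor over its components, and the induction hypothesis applies to each factor.

If $G$ is connected, order its vertices $v_1,\dots,v_n$ so that each $v_j$ with $j\geq2$ has a neighbor among the earlier ones. Apply Lemma \ref{lem:angle} with $w=v_1$ and $\bt=\bz$. Both sides of \eqref{eq:angle} vanish, so all pairs supported in $\{v_1\}$ are good. Now apply Proposition \ref{prop:step} with $w=v_j$ and $S=\{v_1,\dots,v_{j-1}\}$, for $j=2,\dots,n$ in turn.
\end{proof}

\section{Proof of Theorem \ref{thm:dom}}\label{sec:main}
By Proposition \ref{prop:good} and Lemma \ref{lem:angle}, the bound \eqref{eq:angle} now holds on every graph and at every vertex $w$.

\begin{proof}[Proof of Theorem \ref{thm:dom}]
By Lemma \ref{lem:region}(i), $(1+\varepsilon)\bt\in\Omega(\J)$ for some $\varepsilon>0$. Proposition \ref{prop:good} then shows that $\ln\langle e^{zY}\rangle_{\K,\bg}$ and $\langle\sigma_w\rangle_{\K,\bg+z\bs}$ are analytic in the strip $|\Im z|<1+\varepsilon$. Their Taylor series at $z=0$ therefore converge absolutely at $z=i$, and
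\begin{align}
\Im\langle\sigma_w\rangle_{\K,\bg+i\bs}&=\sum_{k=1}^\infty\frac{(-1)^{k-1}u_{2k}^{\K,\bg}(\sigma_w,Y,\dots,Y)}{(2k-1)!},\\
-\ln\left|\langle e^{iY}\rangle_{\K,\bg}\right|&=\sum_{k=1}^\infty\frac{(-1)^{k-1}u_{2k}^{\K,\bg}(Y)}{(2k)!}.
\end{align}
By Lemma \ref{lem:region}(ii), the right sides of \eqref{eq:dom1} and \eqref{eq:dom2} are $\partial_wF_\J(\bt)$ and $F_\J(\bt)$.

Let $\theta:=\theta(\J,\bt-t_w\be_w)$. By \eqref{eq:pin},
\[
\langle\sigma_w\rangle_{\K,\bg+i\bs}=\tanh(\gamma+i\psi)\quad\text{with }\gamma\in\R,\quad\psi=s_w+\tfrac12\Delta_\K(\bg+i\bs).
\]
By \eqref{eq:angle} and Lemma \ref{lem:angle}(i), $|\psi|\leq t_w+\theta<\pi/2$. Therefore
\begin{equation}\label{eq:mag}
\left|\Im\langle\sigma_w\rangle_{\K,\bg+i\bs}\right|=\frac{|\sin2\psi|}{\cosh2\gamma+\cos2\psi}\leq|\tan\psi|\leq\tan(t_w+\theta)=\partial_wF_\J(\bt).
\end{equation}
This is \eqref{eq:dom1}. Applying \eqref{eq:mag} to $r\bs$ and $r\bt$ with $r\in[0,1]$, we get
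\[
-\frac{d}{dr}\ln\left|\langle e^{irY}\rangle_{\K,\bg}\right|=\sum_{w\in V}s_w\Im\langle\sigma_w\rangle_{\K,\bg+ir\bs}\leq\sum_{w\in V}t_w(\partial_wF_\J)(r\bt)=\frac{d}{dr}F_\J(r\bt).
\]
Integration over $[0,1]$ gives \eqref{eq:dom2} and \eqref{eq:dom3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cum}]
Let $f(z):=\ln\langle e^{zY}\rangle_{\K,\bg}-z\langle Y\rangle_{\K,\bg}$. For $z=x+iy$ in the closed unit disk, Jensen's inequality and \eqref{eq:dom3} give
\[
\left|\langle e^{zY}\rangle_{\K,\bg}\right|=\langle e^{xY}\rangle_{\K,\bg}\left|\langle e^{iyY}\rangle_{\K,\bg+x\bs}\right|\geq\exp\left[x\langle Y\rangle_{\K,\bg}-F_\J(\bt)\right].
\]
So $f+F_\J(\bt)$ has nonnegative real part on the disk, and it equals $F_\J(\bt)$ at the origin. By Carath\'eodory's inequality, its other Taylor coefficients have modulus at most $2F_\J(\bt)$.
\end{proof}

\begin{remark}
Add to $G$ a new vertex $w$, joined to each $u\in V$ with coupling $h_u\geq0$ in the ferromagnet and $h'_u\in[-h_u,h_u]$ in the other model. Apply \eqref{eq:angle} with an imaginary field of size $\varepsilon$ at a single vertex $o$, and let $\varepsilon\downarrow0$. This gives
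\[
\left|\langle\sigma_o\rangle_{\K,\bg+\bh'}-\langle\sigma_o\rangle_{\K,\bg-\bh'}\right|\leq2\langle\sigma_o\rangle_{\J,\bh}\quad\text{for all }|\K|\leq\J\text{ and }\bg\in\R^V.
\]
The case $\K=\J$, $\bh'=\bh$ is the main inequality of \cite{DSS23}.
\end{remark}

\section{Proof of Proposition \ref{prop:term}}\label{sec:term}
\begin{proof}[Proof of case (a)]
We use the classical identification of two independent copies $\sigma,\tilde\sigma$ with a four-state clock model. Put $e^{i\varphi_u}:=(\sigma_u+i\tilde\sigma_u)/(1+i)$. Then $\sigma_u\sigma_v+\tilde\sigma_u\tilde\sigma_v=2c_{uv}$, where $c_{uv}:=\cos(\varphi_u-\varphi_v)$. Expanding $\prod_{l=1}^4(\sigma_{j_l}+i\tilde\sigma_{j_l})$, we find
\[
u_2(\sigma_{j_1},\sigma_{j_2})=\langle c_{j_1j_2}\rangle,\qquad u_4(\sigma_{j_1},\dots,\sigma_{j_4})=-2\langle\cos(\varphi_{j_1}+\dots+\varphi_{j_4})\rangle.
\]
Let $c$ be either of these cosines, and let a prime denote evaluation at a second configuration $\varphi'$. Up to a positive factor, $\langle c\rangle_\J\pm\langle c\rangle_\K$ equals
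\[
\sum_{\varphi,\varphi'}(c\pm c')\exp\left[\sum_{e\in E}\bigl\{(J_e+K_e)(c_e+c_e')+(J_e-K_e)(c_e-c_e')\bigr\}\right].
\]
Ginibre's inequality \cite{Gin70} states that any product of factors $\cos(\mathbf n\cdot\varphi)\pm\cos(\mathbf n\cdot\varphi')$, with $\mathbf n\in\Z^V$, has a nonnegative sum over $\varphi,\varphi'$. Expanding the exponential gives $|\langle c\rangle_\K|\leq\langle c\rangle_\J$.
\end{proof}

\begin{proof}[Proof of case (b)]
By \eqref{eq:CJN}, we may assume that $K_e<0$ for one edge $e=uv$ and that $\K=\J$ on all other edges. Let $\J^0$ be $\J$ with the coupling of $e$ set to zero, and put
\[
c:=\langle\sigma_u\sigma_v\rangle_{\J^0,\bz}\in[0,1],\qquad H(\bt):=c-\langle\sigma_u\sigma_v\rangle_{\J^0,i\bt}=\left.\frac{\partial F_\J(\bt)}{\partial J_e}\right|_{\J=\J^0}.
\]
By \eqref{eq:CJN}, both $F_{\J^0}$ and $H$ have nonnegative Taylor coefficients. If $e$ carries a real coupling $\kappa\neq0$, then $e^{\kappa\sigma_u\sigma_v}=\cosh\kappa+\sigma_u\sigma_v\sinh\kappa$ gives, near the origin,
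\[
F=F_{\J^0}+\sum_{n=1}^\infty\frac1n\left(\frac{H}{\coth\kappa+c}\right)^n.
\]
The hypothesis implies $|\coth K_e+c|\geq\coth J_e+c$. Comparing coefficients proves \eqref{eq:term}.
\end{proof}

\begin{proof}[Proof of case (c)]
Write $\langle\cdot\rangle=\langle\cdot\rangle_{\K,\bz}$, and let $Rf:=2\langle f\rangle-f$. This is a unitary operator on $L^2$ of the Ising measure. For small $\bt$, put $L:=\bt\cdot\sigma$ and let $M$ be multiplication by $\tan(L/2)$. The function $f:=\cos^2(L/2)/\langle\cos L\rangle$ satisfies $(1-RM^2)f=1$ and $2Mf=\sin L/\langle\cos L\rangle$. Hence
\[
-\partial_w\ln\langle\cos L\rangle=\frac{\langle\sigma_w\sin L\rangle}{\langle\cos L\rangle}=2\sum_{n=0}^\infty\langle\sigma_wM(RM^2)^n1\rangle.
\]
The Taylor coefficients of the tangent are nonnegative. So each $(-1)^{k-1}u_{2k}^\K$ is a combination, with nonnegative weights that do not depend on $\K$, of terms $\langle P_0RP_1\cdots RP_n1\rangle$. Here each $P_l$ is multiplication by a product of an even number of spins. Every such term has modulus at most $1$, and equals $1$ when all spins are equal.
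\end{proof}

\end{document}
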